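\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\vspace{12pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\textbf{A converse to Border's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reduced form implementation in an arbitrary social choice environment with finitely many alternatives. An environment has a {\sl Border theorem} if inequalities built from one finite list of coefficients characterize implementability for all finite type spaces and all priors. We determine exactly which environments have one: those in which a utilitarian optimum can be read from a ranking of bids. An equivalent condition can be checked on the edges of the feasible set. In every other environment, no test on a bounded number of groups of types suffices, and exponentially many inequalities are needed even up to relabeling of types. With binary outcomes, the environments with a Border theorem are the delta-matroids. Voting has one only with two voters and two alternatives, and neither symmetry nor auxiliary interim variables change this conclusion.
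\end{abstract}

\section{Introduction}

A designer who faces Bayesian incentive constraints often cares about a mechanism only through its interim allocations. To work with these directly, she must know which of them come from an ex-post mechanism. For the sale of one object, the answer is the theorem of \citet{B91}, which settled a question of \citet{MR84} and \citet{M84}. Its inequalities keep the same form however rich the type spaces are: each of them merely splits the types of every agent into two groups. The theorem has been extended to several environments and has resisted extension to others. We take up the general question: {\sl which environments have a Border theorem?}

Voting is a good illustration. \citet{LM24} describe the reduced forms of symmetric voting rules with $n$ voters, two alternatives and two types by $2(n+1)$ inequalities. Their result stands against a barrier due to \citet{GNR18}: unless the polynomial hierarchy collapses, the asymmetric problem has no computationally tractable description as $n$ grows. One would like to know whether the positive result is due to symmetry or to the small type space, and which feature of voting separates it from auctions.

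In our model, an alternative gives each agent an outcome vector of any dimension, and the feasible set is an arbitrary polytope. We say that an environment has a Border theorem if a finite list of coefficients, chosen before the type spaces and the prior, generates enough inequalities to characterize implementability. The list may be of any length and may depend on the environment in any way.

Our main result is that an environment has a Border theorem if and only if it is {\sl ordinal}. This means that the valuation of each agent can be encoded by one of finitely many labels and a few numerical bids, so that a utilitarian optimum depends only on the labels and on the ranking of the bids. We also give a finite test. Every edge of the feasible polytope must affect at most two agents, the margins on which an agent trades must be linearly independent, and the exchange rates along the edges must admit no arbitrage.

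The classification does not change when we ask for much less than a Border theorem. In an environment that is not ordinal, for every $K$ there are interim allocations that are not implementable, although they become implementable whenever the types of each agent are pooled into at most $K$ groups. The number of inequalities also jumps. Up to relabeling of types, it is polynomial in the number $k$ of types in ordinal environments. In all others it is at least $2^{k-1}/(k+1)$ for infinitely many $k$. These negative results hold for independent uniform types and use no complexity assumption. The positive results allow any correlation.

We then work out the classification in familiar settings. With one-dimensional outcomes and free disposal, the environments with a Border theorem are the polymatroids, up to a choice of units. With binary outcomes they are the delta-matroids. Unit-demand assignment has a Border theorem only with two agents or one object. Voting has one only with two voters and two alternatives. In the last three settings, auxiliary interim variables do not help. Finally, restricting a symmetric environment to symmetric rules never creates a Border theorem.

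That ordinality is sufficient follows from the greedy argument of \citet{E70} and \citet{L83}, whose role in Border's theorem is stressed by \citet{VS22}. Our contribution is its necessity and the finite test. To our knowledge, earlier work gives sufficient conditions and negative results for particular environments, but no classification.

Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the main theorem. Section \ref{sec:one} treats one-dimensional outcomes, Section \ref{sec:aux} treats voting, assignment and auxiliary variables, and Section \ref{sec:sym} treats symmetry. We discuss earlier work in Section \ref{sec:lit}. Proofs not given in the text are in Appendix \ref{sec:app}.

\section{The model}
\label{sec:model}

There are $n$ agents. An alternative $x=(x_1,\ldots,x_n)$ gives agent $i$ an outcome $x_i\in V_i:=\R^{d_i}$, where $d_i\ge1$. An {\sl environment} is the convex hull $P$ of finitely many alternatives in $V:=V_1\times\cdots\times V_n$. We assume that the projection of $P$ on each $V_i$ has nonempty interior. This only amounts to dropping redundant coordinates, and agents whose outcome is constant.

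A single object auction is $P=\{x\in\R^n_+:\sum_i x_i\le1\}$. In voting over $m$ alternatives all agents receive the same lottery, so $P=\{(z,\ldots,z):z\in Z\}$ for a simplex $Z\subset\R^{m-1}$.

{\sc Priors.} A {\sl prior} consists of finite type sets $T_1,\ldots,T_n$ and a probability distribution on $T:=\prod_iT_i$ that gives each type positive marginal probability. In the {\sl uniform prior} with $k$ types, every $T_i$ has $k$ elements and all profiles are equally likely.

{\sc Rules.} A {\sl rule} is a map $q:T\to P$. Its {\sl reduced form} is $Q=(Q_1,\ldots,Q_n)$, where
\[
Q_i(t_i)=\E[q_i(t)\mid t_i].
\]
A tuple of maps $Q_i:T_i\to V_i$ is {\sl implementable} if it is the reduced form of a rule. The implementable tuples form a polytope $\mathcal R$.

{\sc Weights.} For $w\in V$, let $h(w):=\max_{x\in P}w\cdot x$, and let $F(w)$ be the face of $P$ on which the maximum is attained. If $w_i$ is the valuation of agent $i$, then $F(w)$ is the set of utilitarian optima. A {\sl weight system} $\omega$ is a tuple of maps $\omega_i:T_i\to V_i$. We write $\omega(t):=(\omega_1(t_1),\ldots,\omega_n(t_n))$ and associate with $\omega$ the inequality
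\[
I(\omega):\qquad \sum_{i=1}^n\E\big[\omega_i(t_i)\cdot Q_i(t_i)\big]\le\E\big[h(\omega(t))\big].
\]
If $q$ implements $Q$, the left side equals $\E[\omega(t)\cdot q(t)]$. So the right side is the maximum of the left side over $\mathcal R$, and $Q$ is implementable if and only if it satisfies $I(\omega)$ for every $\omega$. This is the support function description of \citet{GK23}. It holds in every environment. The issue is which weight systems are needed.

\section{Reduced form implementation with many types}
\label{sec:main}

\begin{defn}
An environment has a {\bf Border theorem} if there are finite sets $W_i\subset V_i$ such that, for every prior, $Q$ is implementable if and only if it satisfies $I(\omega)$ for all weight systems with $\omega_i(T_i)\subseteq W_i$ for every $i$.
\end{defn}

We call such weight systems {\sl $W$-valued}. For a single object, $W_i=\{-1,0,1\}$ works: weights in $\{0,1\}$ give Border's inequalities, and the weight $-1$ gives non-negativity.

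We also consider two weaker requirements, both for uniform priors only. The environment has a {\sl coarse test} if there is a number $K$ such that, for every uniform prior, it suffices to check $I(\omega)$ for systems in which each $\omega_i$ takes at most $K$ values. Equivalently, $Q$ is implementable whenever all its poolings are, where a pooling merges the types of each agent into at most $K$ groups and averages $Q_i$ within groups. Any characterization, linear or not, whose conditions each depend on one such pooling yields a coarse test.

The second requirement only counts inequalities. Under the uniform prior with $k$ types, let $f(k)$ be the least number of inequalities $I(\omega)$ which, together with all those obtained from them by permuting the types of each agent, characterize implementability. With one-dimensional outcomes, the rearrangement inequality shows that $f(k)$ is the number of inequalities needed for increasing $Q$.

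To see what can go wrong, take two alternatives, three voters, and types $-r,\ldots,r$. Let $\omega_i(t_i)=t_i$, so that the alternatives tie when $t_1+t_2+t_3=0$. If $I(\omega)$ is a sum of other inequalities, each of their weight systems $\omega'$ must tie at these profiles too:
\[
\omega'_1(t_1)+\omega'_2(t_2)+\omega'_3(t_3)=0\qquad\text{whenever }t_1+t_2+t_3=0.
\]
This forces each $\omega'_i$ to be affine, so it is constant or takes $2r+1$ values. With two voters, ties only force $\omega'_2(-t_1)=-\omega'_1(t_1)$, which step functions can satisfy. The difference is that two valuations are compared, while three must be added. The next definition describes environments where comparisons suffice.

A {\sl chart} for agent $i$ is an ordered basis $(p_1,\ldots,p_{d_i})$ of $V_i$. It {\sl covers} $y\in V_i$ if
\[
y=\sum_l b_lp_l\qquad\text{with }b_1\ge\cdots\ge b_{d_i}\ge0.
\]
The numbers $b_l$ are the {\sl bids} of $y$ in this chart. A {\sl ranking} is a linear order on the pairs $(i,l)$ in which $(i,l)$ precedes $(i,l+1)$.

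\begin{defn}
\label{def:ord}
An environment is {\bf ordinal} if each agent has finitely many charts that together cover $V_i$ and have the following property. For every choice of one chart per agent and every ranking, there is a vertex of $P$ that belongs to $F(w)$ for all $w$ whose bids are non-negative and weakly decreasing along the ranking.
\end{defn}

In the auction, each agent has the charts $(1)$ and $(-1)$. The object goes to the first-ranked agent with chart $(1)$, if there is one.

We now describe a test for ordinality that uses only the faces of $P$.

{\sc Trades.} For each edge $e$ of $P$, fix an order of its endpoints and let $(e_1,\ldots,e_n)$ be their difference. Agent $i$ is a {\sl party} to $e$ if $e_i\ne0$. A {\sl trade} is an edge with exactly two parties $i<j$. Its {\sl margins} are the linear functions
\[
\lambda^i_e(y):=y\cdot e_i\quad(y\in V_i),\qquad \lambda^j_e(y):=-y\cdot e_j\quad(y\in V_j).
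\]
These are the gain of one party and the loss of the other. If $e\subseteq F(w)$, then $\lambda^i_e(w_i)=\lambda^j_e(w_j)$.

{\sc Cells.} For a nonempty face $F$, let $\N(F):=\{w:F\subseteq F(w)\}$ be its normal cone, and let $\N_i(F)$ be the projection of this cone on $V_i$. The {\sl cell} of $y\in V_i$ is
\[
C_i(y):=\bigcap\{\N_i(F):y\in\N_i(F)\}.
\]
There are finitely many cells, and each is a polyhedral cone. A trade $e$ is {\sl active} on a cell $C$ of agent $i$ if $i$ is a party to $e$ and $C\subseteq\N_i(e)$. That is, for each valuation of $i$ in $C$, some valuations of the others make all of $e$ optimal.

The test consists of three conditions.
\begin{itemize}
\item[(C1)] {\bf Bilateral trade.} No edge has more than two parties.

\item[(C2)] {\bf Independent margins.} For any cell $C$ of any agent $i$, restrict the margins $\lambda^i_e$ of the active trades to $\spn C$. Discard those that vanish, and keep one from each class of proportional ones. The remaining functions are linearly independent.

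\item[(C3)] {\bf No arbitrage.} There are units $\kappa_e^+,\kappa_e^->0$ for each trade $e$, common to its two parties, such that the {\sl scores}
\[
s^i_e:=\kappa_e^+\max(\lambda^i_e,0)+\kappa_e^-\max(-\lambda^i_e,0)
\]
have the following property. If $e$ and $e'$ are active on a cell $C$ of agent $i$, and their margins are nonzero and proportional on $\spn C$, then $s^i_e=s^i_{e'}$ on $C$.
\end{itemize}
Each condition is a finite check. In particular, (C3) is a finite system of linear equations in the logarithms of the units.

\begin{theorem}
\label{theo:main}
For every environment, the following statements are equivalent.
\begin{enumerate}
\item It has a Border theorem.
\item It has a coarse test.
\item The number $f(k)$ is bounded by a polynomial in $k$.
\item It is ordinal.
\item It satisfies {\rm (C1)}, {\rm (C2)} and {\rm (C3)}.
\end{enumerate}
If they hold, we can let $W_i$ consist of $0$ and the partial sums $p_1+\cdots+p_l$ of the charts of agent $i$. If they fail, then $f(k)\ge2^{k-1}/(k+1)$ for infinitely many $k$.
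\end{theorem}

The main work is in $(2)\Rightarrow(5)\Rightarrow(4)$. A coarse test supplies many ways to round each agent's valuation to a finite set, independently of the other agents, without losing any utilitarian optimum. If (C1) or (C2) fails, one of these roundings must have a long arithmetic progression in its range. If (C3) fails, one must have an infinite geometric progression. Once the three conditions are known, the scores become the bids.

Each condition can be the only obstacle. Voting with three voters and two alternatives violates (C1). With two voters and three alternatives, each agent has a single cell and all three edges are active on it. Their margins are three pairwise utility differences, so (C2) fails. Finally, let $P\subset\R^2$ have vertices $(0,0),(3,0),(2,2),(0,3)$. Its trades $e,e'$ have directions $(1,-2)$ and $(2,-1)$, and both are active on the cell $\R_+$ of each agent. Condition (C3) asks for $\kappa_e^+=2\kappa_{e'}^+$ and $2\kappa_e^+=\kappa_{e'}^+$, which is impossible.

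Theorem \ref{theo:main} also shows that simple inequalities always come with simple extreme points. In an ordinal environment, a {\sl priority rule} assigns a chart to each type and fixes a linear order on all triples $(i,t_i,l)$, with $(i,t_i,l)$ before $(i,t_i,l+1)$. At each profile it selects the vertex that Definition \ref{def:ord} attaches to the realized charts and the induced ranking.

\begin{cor}
If an environment has a Border theorem, then under every prior each rule has the same reduced form as a convex combination of priority rules.
\end{cor}

\begin{proof}
A vertex of $\mathcal R$ is the unique maximizer over $\mathcal R$ of the left side of some $I(\omega)$. Choose a chart covering each $\omega_i(t_i)$, and order the triples by decreasing bids. The resulting priority rule selects a point of $F(\omega(t))$ at every $t$, so it implements that vertex.
\end{proof}

Two remarks clarify the scope of Theorem \ref{theo:main}.
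\begin{itemize}
\item {\bf Incentive constraints.} If valuations are unrestricted, incentive compatibility does not remove the difficult cases. Under an independent prior, any $Q$ is Bayesian incentive compatible when type $t_i$ has valuation $Q_i(t_i)$ and pays $\|Q_i(t_i)\|^2/2$.

\item {\bf Computation.} We fix the environment and vary the types, whereas \citet{GNR18} also let the environment grow and ask for efficient algorithms. The two questions are different. Graphical matroids have a Border theorem in our sense, although they show that the right sides are hard to compute. Likewise, our negative results are not hardness results, since for a fixed environment implementability is a linear program of size $O(k^n)$.
\end{itemize}

\section{One-dimensional outcomes}
\label{sec:one}

When each outcome is a number, a chart is a sign together with a unit of measurement. Recall that a {\sl polymatroid} is a set $\{x\in\R^n_+:\sum_{i\in S}x_i\le\rho(S)\text{ for all }S\}$, where $\rho$ is increasing and submodular and $\rho(\emptyset)=0$. We say that $P\subset\R^n_+$ has {\sl free disposal} if $0\le x'\le x\in P$ implies $x'\in P$.

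\begin{theorem}
\label{theo:one}
Suppose $d_i=1$ for all $i$. The following statements are equivalent.
\begin{enumerate}
\item The environment has a Border theorem.
\item For some $\alpha_i,\beta_i>0$, it is ordinal with the two charts $(\alpha_i)$ and $(-\beta_i)$ for agent $i$.
\item For some $\alpha_i,\beta_i>0$, it has a Border theorem with $W_i=\{-\beta_i,0,\alpha_i\}$.
\end{enumerate}
Under free disposal, they hold if and only if $\{(\alpha_1x_1,\ldots,\alpha_nx_n):x\in P\}$ is a polymatroid for some $\alpha_i>0$.
\end{theorem}

Thus either three groups of types suffice, or no finite number does. The polytopes in statement (2) are known in optimization through skew bisubmodular functions \citep{HKP14,FTY14}. The last sentence of the theorem says that, under free disposal and up to units, the submodularity assumed by \citet{CKM13} cannot be weakened.

\subsection{Application: binary outcomes}

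Suppose each agent is either served or not, so that $P$ is the convex hull of a family $A\subseteq\{0,1\}^n$ of feasible sets. The family is a {\sl delta-matroid} if the endpoints of each edge of $P$ differ in at most two coordinates. This is equivalent to the usual symmetric exchange axiom \citep{BGW03}.

\begin{cor}
\label{cor:delta}
An environment with binary outcomes has a Border theorem if and only if $A$ is a delta-matroid, and then $W_i=\{-1,0,1\}$ works. If subsets of feasible sets are feasible, it has one if and only if $A$ is the family of independent sets of a matroid.
\end{cor}

For instance, the sets of vertices covered exactly by a matching in a given graph form a delta-matroid \citep{B89}. So pairwise exchange on any compatibility graph has a Border theorem, provided agents care only about being matched.

\section{Public decisions and auxiliary variables}
\label{sec:aux}

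An environment without a Border theorem may be a summary of a richer one that has it. The quadrilateral in Section \ref{sec:main} is an example. It arises from two separate auctions, when agent $1$ counts the objects with weights $(2,1)$ and agent $2$ with weights $(1,2)$.

\begin{defn}
An environment $P$ has a {\bf Border theorem with auxiliary variables} if there are an environment $\widetilde P$ with a Border theorem and affine maps $G_i:\widetilde V_i\to V_i$ such that $P=\{(G_1(x_1),\ldots,G_n(x_n)):x\in\widetilde P\}$.
\end{defn}

In that case, $Q$ is implementable if and only if $Q_i=G_i\circ\widetilde Q_i$ for some $\widetilde Q$ that is implementable in $\widetilde P$. The dimensions of the spaces $\widetilde V_i$ are unrestricted.

A {\sl public decision} is an environment $P=\{(z,\ldots,z):z\in Z\}$ with $n\ge2$, where $Z\subset\R^d$ is a polytope of dimension $d\ge1$. A {\sl zonotope} is an affine image of a cube. It is a {\sl parallelotope} if the map can be taken one-to-one.

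\begin{theorem}
\label{theo:aux}
Every environment that has a Border theorem with auxiliary variables satisfies {\rm (C1)}. Moreover, a public decision has
\begin{enumerate}
\item a Border theorem if and only if $n=2$ and $Z$ is a parallelotope;
\item a Border theorem with auxiliary variables if and only if $n=2$ and $Z$ is a zonotope.
\end{enumerate}
\end{theorem}

By the first sentence, auxiliary variables add no environments to Corollary \ref{cor:delta}. A simplex of dimension at least two is not centrally symmetric, so it is not a zonotope. This settles the voting problem.

\begin{cor}
\label{cor:vote}
Voting with $n\ge2$ voters and $m\ge2$ alternatives has a Border theorem, with or without auxiliary variables, if and only if $n=m=2$.
\end{cor}

The positive case $n=m=2$ is classical \citep{S65,GKRS91}.

\subsection{Application: assignment}

Suppose $m$ distinct objects are available to $n\ge2$ agents, and each agent receives at most one. Then $V_i=\R^m$, and $P$ consists of the non-negative matrices whose row and column sums are at most one.

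\begin{prop}
\label{prop:assign}
Unit-demand assignment has a Border theorem, with or without auxiliary variables, if and only if $n=2$ or $m=1$.
\end{prop}

The case $n=2$ is due to \citet{Z24}. The proposition shows that his result and Border's exhaust the possibilities.

\section{Symmetry constraints}
\label{sec:sym}

An environment is {\sl symmetric} if the spaces $V_i$ coincide and $P$ is invariant under permutations of agents. With a common type set, call $Q$ or $\omega$ symmetric if its $n$ components coincide. Under a uniform prior, an implementable symmetric $Q$ is implemented by a symmetric rule, as we can average over permutations of agents.

\begin{theorem}
\label{theo:sym}
A symmetric environment has a Border theorem if and only if there is a number $K$ such that, for every uniform prior, a symmetric $Q$ is implementable whenever it satisfies $I(\omega)$ for all symmetric $\omega$ whose components take at most $K$ values.
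\end{theorem}

So symmetry does not rescue any voting environment excluded by Corollary \ref{cor:vote}. With two alternatives we can be more precise. The inequalities of \citet{LM24} are $I(\omega)$ and $I(-\omega)$, where $\omega$ gives their two types the weights $n-j$ and $-j$, for $j=0,\ldots,n$. Each further type brings new inequalities.

\begin{prop}
\label{prop:sym}
Consider voting with two alternatives, $n\ge3$ voters, and the uniform prior with $k\ge3$ types. Some symmetric $Q$ is not implementable, although it becomes implementable when any two types are pooled (the same two for every voter). Up to relabeling of types, at least $2^{k-1}-k$ linear inequalities are needed to describe the implementable symmetric $Q$.
\end{prop}

\section{Relation to the literature}
\label{sec:lit}

The single object problem is solved in \citet{B91,B07}. \citet{HR15} and \citet{KMS21} express its symmetric version through majorization. Extensions cover paramodular constraints \citep{CKM13}, matroids \citep{AFHHM19}, and several problems with multiple objects \citep{Z24}. \citet{LY23} give a sufficient condition based on total unimodularity. Other characterizations restrict the type space. \citet{LM24} have two types per voter, and \citet{L22} has two agents and many alternatives, with one agent having two types. Corollary \ref{cor:vote} and Theorem \ref{theo:sym} show that some restriction of this kind is unavoidable.

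The papers closest to ours in aim are \citet{GNR18}, discussed in Section \ref{sec:main}, and \citet{VS22}. The latter reduces implementability to the generators of normal cones, explains through greedy algorithms why these are simple for polymatroids, and obtains an approximate characterization for matching. \citet{LY23} also work with generators of cones. We use this reduction in Step 1 of Lemma \ref{lem:round}. Particular public decisions were already known to be difficult. See \citet{GKRS91} for bounded densities with more than two given marginals. \citet{DO06} show that three-way transportation problems with three layers encode all linear programs, and these are voting problems with two voters, three alternatives and a correlated prior.

Some of our tools come from other fields. The cells form the chamber complex of a projection, as in \citet{BS92}. Polyhedra with one-dimensional outcomes that satisfy (C1) are studied by \citet{FMTK04}. Our roundings are analogous to the fractional polymorphisms of valued constraint satisfaction \citep{TZ16}, and our charts resemble the ordered simplices on which \citet{H18} defines Lov\'asz extensions. \citet{K98} proves a finiteness classification in a similar spirit for extensions of metrics.

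\appendix

\section{Missing proofs}
\label{sec:app}

We write $\ri$ for relative interior and use the following standard facts \citep{R70,Z95}. The cone $\N(F)$ spans the space of vectors orthogonal to $F$, and $\ri\N(F)=\{w:F(w)=F\}$. If $F(w)\cap F(w')$ is nonempty, it equals $F(w+w')$. Linear maps commute with $\ri$. A point in the relative interior of each of finitely many convex sets is in the relative interior of their intersection.

\subsection{Cells and roundings}

\begin{lemma}
\label{lem:cell}
Every $y\in V_i$ lies in $\ri C_i(y)$. If $z\in C_i(y)$, then $C_i(z)\subseteq C_i(y)$, with equality when $z\in\ri C_i(y)$.
\end{lemma}

\begin{proof}
If $y\in\N_i(F)$, choose $w\in\N(F)$ with $w_i=y$. Then $\N_i(F(w))\subseteq\N_i(F)$ and $y\in\ri\N_i(F(w))$. So $C_i(y)$ is an intersection of finitely many cones with $y$ in their relative interiors. This gives the first claim. The inclusion follows from the definition of cells.

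For $x\in P$, let $B(x):=\{x_i':(x_i',x_{-i})\in P\}$. If $x\in\ri F$, then
\begin{equation}
\label{eq:menu}
v\in\N_i(F)\quad\Longleftrightarrow\quad x_i\text{ maximizes }v\cdot x_i'\text{ over }x_i'\in B(x).
\end{equation}
The forward implication is immediate. For the converse, linear programming duality gives multipliers $w_{-i}$ for the constraint $x'_{-i}=x_{-i}$ such that $x\in F(v,w_{-i})$. A face that contains $x$ contains $F$.

Now let $z\in\ri C_i(y)$, let $F$ be a face with $z\in\N_i(F)$, and take $x\in\ri F$. Let $x_i'$ maximize $y\cdot x_i'$ over $B(x)$, and let $F'$ be the face with $(x_i',x_{-i})\in\ri F'$. By (\ref{eq:menu}), $y\in\N_i(F')$, so $C_i(y)\subseteq\N_i(F')$. Hence the function $v\mapsto v\cdot(x_i'-x_i)$ is non-negative on $C_i(y)$. It is at most zero at $z$, by (\ref{eq:menu}) applied to $F$. As $z$ is a relative interior point, the function vanishes on $C_i(y)$. So $x_i$ is also a maximizer for $y$, and $y\in\N_i(F)$. This shows $y\in C_i(z)$, and therefore $C_i(y)\subseteq C_i(z)$.
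\end{proof}

Given finite sets $W_i\subset V_i$, a {\sl rounding} is a tuple of maps $\varphi_i:V_i\to W_i$ such that
\[
F(w)\subseteq F(\varphi(w))\quad\text{for all }w\in V,\qquad\text{where }\varphi(w):=(\varphi_1(w_1),\ldots,\varphi_n(w_n)).
\]
A rounding maps each $\N(F)$ into itself. Hence $\varphi_i$ maps each $\N_i(F)$, and each cell, into itself. A {\sl finite linear form} is an expression $\Lambda(\varphi)=\sum_lv_l\cdot\varphi_{i_l}(y_l)$ with finitely many terms, where $v_l,y_l\in V_{i_l}$. Its value at the identity is $\Lambda(\mathrm{id})=\sum_lv_l\cdot y_l$.

\begin{lemma}
\label{lem:round}
Suppose the environment has a coarse test. Then there are finite sets $W_i$ with the following property: if a finite linear form satisfies $\Lambda(\varphi)\le0$ for all roundings, then $\Lambda(\mathrm{id})\le0$.
\end{lemma}

\begin{proof}
{\sc Step 1.} We find finite sets $W_i$ such that $W$-valued inequalities characterize implementability under every uniform prior. Let $K$ be given by the coarse test, and consider weight systems $\eta$ on the type sets $\{1,\ldots,K\}$. For each map $x$ from $\{1,\ldots,K\}^n$ to the vertices of $P$, the set
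\[
\{\eta:x(t)\in F(\eta(t))\text{ for all }t\}
\]
is a polyhedral cone on which every function $\eta\mapsto h(\eta(t))$ is linear. These finitely many cones cover all $\eta$. Choose finitely many generators for each cone. Let $W_i$ consist of $0$ and all values of their $i$th components.

A system with at most $K$ values per agent has the form $\omega_i=\eta_i\circ\tau_i$, where $\tau_i:T_i\to\{1,\ldots,K\}$. Write $\eta$ as a non-negative combination of generators $\eta^s$ of one cone. Then $I(\omega)$ is the same combination of the $W$-valued inequalities $I(\eta^s\circ\tau)$.

{\sc Step 2.} Suppose $\Lambda(\mathrm{id})>0$. Take any finite sets $T_i\subset V_i$ of equal size that contain the points appearing in $\Lambda$. Use the uniform prior on them, and let $\omega_i(t_i)=t_i$. By Step 1, $I(\omega)$ is implied by the finite and consistent system of $W$-valued inequalities. By Farkas' lemma, there are numbers $c_s>0$ and $W$-valued systems $\omega^s$ with
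\[
\omega=\sum_sc_s\omega^s,\qquad\sum_sc_s\E[h(\omega^s(t))]\le\E[h(t)].
\]
For every $t\in T$ and $x\in F(t)$,
\[
h(t)=\sum_sc_s\,\omega^s(t)\cdot x\le\sum_sc_sh(\omega^s(t)).
\]
All profiles have positive probability, so equality holds at every $t$. Hence $F(t)\subseteq F(\omega^s(t))$ for all $s$ and $t$. By linearity, $\Lambda(\omega^s)>0$ for some $s$.

Thus any finitely many of the requirements $F(w)\subseteq F(\varphi(w))$ can be met together with $\Lambda(\varphi)>0$. Each of these conditions depends on finitely many coordinates of the compact space $\prod_iW_i^{V_i}$, so it defines a closed set. By compactness, some rounding has $\Lambda(\varphi)>0$.
\end{proof}

Applying the lemma to $\Lambda$ and $-\Lambda$, we see that equations also pass from roundings to the identity. The next lemma says that a rounding acts on a trade through its margin alone.

\begin{lemma}
\label{lem:level}
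Suppose the sets $W_i$ have the property in Lemma \ref{lem:round}. For every trade $e$ and rounding $\varphi$, there is a function $g_e$ such that, for either party $i$,
\[
\lambda^i_e(\varphi_i(y))=g_e(\lambda^i_e(y))\qquad\text{for all }y\in\N_i(e)\text{ with }\lambda^i_e(y)\ne0.
\]
\end{lemma}

\begin{proof}
Let $i,j$ be the parties. Fix $\nu\ne0$ such that $S:=\N(e)\cap H$ is nonempty, where
\[
H:=\{w\in V:\lambda^i_e(w_i)=\lambda^j_e(w_j)=\nu\}.
\]
Call two points of $V$ {\sl adjacent} if they differ for at most one agent. For $w\in S$ we have $\varphi(w)\in\N(e)$, so $\lambda^i_e(\varphi_i(w_i))=\lambda^j_e(\varphi_j(w_j))$. This number is the same at adjacent points of $S$, because one of $w_i,w_j$ is unchanged. It therefore suffices to show that the adjacency graph on $S$ is connected. The common value is then $g_e(\nu)$.

{\sc Step 1.} Let $S^\circ:=H\cap\ri\N(e)$. This set is nonempty: add a small element of $\ri\N(e)$ to a point of $S$ and rescale, using $\nu\ne0$. The set $H$ is a product of affine spaces, one for each agent, and lies in $\spn\N(e)$. So $S^\circ$ is convex and open in $H$. Any two points of a product neighborhood in $H$ are joined by changing one agent at a time. Hence the adjacency graph on $S^\circ$ is connected.

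{\sc Step 2.} Suppose some component of $S$ does not meet $S^\circ$. Choose $w$ in it so that $F:=F(w)$ has least dimension. Then $F$ strictly contains $e$. We claim that
\begin{equation}
\label{eq:lock}
\text{if }z\in\N(F)\text{ and }z'\in\N(e)\text{ are adjacent, then }z'\in\N(F).
\end{equation}
Let $w':=(w-\epsilon z)+\epsilon z'$. For small $\epsilon>0$ we have $F(w-\epsilon z)=F$, so $F(w')=F\cap F(z')\supseteq e$. The point $w'$ is adjacent to $w$ and lies in $\N(e)$. One of its two margins is unchanged, so $w'\in S$. The choice of $w$ gives $F\cap F(z')=F$, which proves (\ref{eq:lock}).

{\sc Step 3.} Fix $u\in S^\circ$, and for $\delta\in(0,1)$ let $u^\delta:=(1-\delta)w+\delta u\in S^\circ$. Every rounding $\varphi'$ maps $S^\circ$ into $\N(e)$ and preserves adjacency. By Step 1 and (\ref{eq:lock}), $\varphi'(u^\delta)\in\N(F)$ implies $\varphi'(u)\in\N(F)$.

Take $x\in e$ and $\bar x\in\ri F$, and put $D(z):=z\cdot(x-\bar x)$. On $\N(e)$, the function $D$ is non-negative and vanishes exactly on $\N(F)$. It takes finitely many values on $\prod_iW_i$. Hence there is a constant $L$, independent of $\delta$, with
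\[
D(\varphi'(u))\le L\,D(\varphi'(u^\delta))\qquad\text{for all roundings }\varphi'.
\]
By Lemma \ref{lem:round}, $D(u)\le LD(u^\delta)=L\delta D(u)$. Since $F(u)=e$, we have $D(u)>0$. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}
$(4)\Rightarrow(1)$. Let $W_i$ be as in the statement. Fix any prior and any $\omega$, and choose a chart covering each $\omega_i(t_i)$. If $\omega_i(t_i)=\sum_lb_lp_l$ in this chart, define for $\theta>0$
\[
\omega^\theta_i(t_i):=\sum_{l:\,b_l>\theta}p_l\in W_i.
\]
Then $\omega=\int_0^\infty\omega^\theta d\theta$. At a profile $t$, choose a ranking along which the bids of $\omega(t)$ weakly decrease. The bids of every $\omega^\theta(t)$ also weakly decrease along it. So one vertex is optimal for all these vectors, and $h(\omega(t))=\int_0^\infty h(\omega^\theta(t))d\theta$. Thus $I(\omega)$ is the integral of the $W$-valued inequalities $I(\omega^\theta)$.

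\medskip\noindent
$(1)\Rightarrow(3)$. Up to permutations of types, a $W$-valued system is determined by the number of types that receive each value. So $f(k)\le\prod_i(k+1)^{|W_i|}$.

\medskip\noindent
$(3)\Rightarrow(2)$. We assume that there is no coarse test and prove the exponential lower bound.

Fix type sets and a prior with full support. The face of $\mathcal R$ on which $I(\omega)$ binds consists of the reduced forms of rules with $q(t)\in F(\omega(t))$ for all $t$. So the systems $\omega'$ for which the left side of $I(\omega')$ is constant on this face form the space
\[
\mathcal L(\omega):=\{\omega':\ \omega'(t)\cdot x\text{ is constant in }x\in F(\omega(t)),\text{ for each }t\}.
\]
The projections of $P$ have nonempty interior, so a vector orthogonal to $P$ cannot have exactly one nonzero block. It follows that $\mathcal L(0)$ consists of the type-independent systems $c\in V$ that are orthogonal to $P$.

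The inequality $I(\omega)$ defines a facet of $\mathcal R$ if and only if $\omega\notin\mathcal L(0)$ and $\mathcal L(\omega)=\R\omega+\mathcal L(0)$. Call such an $\omega$ a {\sl facet system}. This property does not depend on the probabilities. Two systems define the same facet if and only if they are related by $\omega'=\alpha\omega+c$ with $\alpha>0$ and $c\in\mathcal L(0)$.

The facet systems and the systems in $\mathcal L(0)$ together describe $\mathcal R$. As there is no coarse test, there are facet systems $\omega$ whose value sets $Y_i:=\omega_i(T_i)$ have $r:=\max_i|Y_i|$ arbitrarily large. Fix one with $r\ge3$. We claim that every system $\widetilde\omega$ with the same value sets, on any type sets, is a facet system.

Let $\iota$ be the identity system on the type sets $Y_i$. Composition with $\omega$ embeds $\mathcal L(\iota)$ in $\mathcal L(\omega)$, so $\mathcal L(\iota)=\R\iota+\mathcal L(0)$. Take $\omega'\in\mathcal L(\widetilde\omega)$, and choose one representative type for each value of each agent. On the representatives, $\omega'=\alpha\widetilde\omega+c$ for some $\alpha\in\R$ and $c\in\mathcal L(0)$. Now replace one representative by another type with the same value. Since $r\ge3$, the unchanged representatives include two types of one agent with different values. So $\alpha$ is unchanged. Then $c$ changes in at most one block, so it too is unchanged. Hence $\omega'=\alpha\widetilde\omega+c$ on all types, which proves the claim.

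Take $k=2r$ and an agent $i$ with $|Y_i|=r$. Assign her $r$ values to $k$ types with arbitrary positive multiplicities, and fix any assignment onto $Y_j$ for each other agent $j$. This gives $\binom{k-1}{r-1}$ facet systems. A map $y\mapsto\alpha y+c_i$ with $\alpha>0$ that sends $Y_i$ onto itself preserves its diameter and its centroid, so it is the identity. Therefore no two of these facets are related by permutations of types. A finite description of $\mathcal R$ must include every facet, and so
\[
f(k)\ge\binom{k-1}{r-1}=\frac12\binom{k}{k/2}\ge\frac{2^{k-1}}{k+1}.
\]

\medskip\noindent
$(2)\Rightarrow(5)$. Take $W_i$ from Lemma \ref{lem:round} and let $M:=\max_i|W_i|$. We use the following observation twice. Suppose $\psi_1$ takes at most $M$ values and
\begin{equation}
\label{eq:add}
\psi_1(\xi)+\psi_2(\zeta)+\psi_3(\xi+\zeta)\quad\text{is constant on }\xi\in\{0,\ldots,M\},\ \zeta\in\{0,1\}.
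\end{equation}
Comparing $(\xi+1,0)$ with $(\xi,1)$ shows that $\psi_1(0),\ldots,\psi_1(M)$ is an arithmetic progression. Two of its terms coincide, so $\psi_1(1)=\psi_1(0)$.

{\sc Condition (C1).} Suppose agents $1,2,3$ are parties to an edge $e$. Choose $u\in\ri\N(e)$, and $v_i\in V_i$ with $v_i\cdot e_i=1$ for $i=1,2,3$. For small $\epsilon>0$, the points
\[
u+\epsilon\big(\xi v_1,\ \zeta v_2,\ -(\xi+\zeta)v_3,\ 0,\ldots,0\big),
\]
with $\xi,\zeta$ as in (\ref{eq:add}), lie in $\N(e)$. Their images under a rounding are orthogonal to $e$. This gives (\ref{eq:add}) with $\psi_1(\xi)=e_1\cdot\varphi_1(u_1+\epsilon\xi v_1)$. So
\[
e_1\cdot\varphi_1(u_1+\epsilon v_1)-e_1\cdot\varphi_1(u_1)=0
\]
for every rounding. At the identity the left side equals $\epsilon$, contradicting Lemma \ref{lem:round}.

{\sc Condition (C2).} Suppose it fails on a cell $C$ of agent $i$, and take a minimal dependent set of the retained margins. This gives nonzero multiples $\mu_1,\ldots,\mu_r$ of active margins, with $r\ge3$, such that on $\spn C$ their sum is zero and any $r-1$ of them are independent. Choose $v,v'\in\spn C$ with
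\[
\big(\mu_l(v)\big)_l=(1,0,-1,0,\ldots,0),\qquad\big(\mu_l(v')\big)_l=(0,1,-1,0,\ldots,0).
\]
Choose $y\in\ri C$ at which no $\mu_l$ vanishes. For small $\epsilon>0$, the points $y(\xi,\zeta):=y+\epsilon(\xi v+\zeta v')$ lie in $C$, and no $\mu_l$ vanishes at them. A rounding keeps them in $C$, so
\[
\sum_{l=1}^r\mu_l\big(\varphi_i(y(\xi,\zeta))\big)=0.
\]
By Lemma \ref{lem:level}, the first three terms depend only on $\xi$, on $\zeta$ and on $\xi+\zeta$ respectively, and the others are constant. So (\ref{eq:add}) holds, and $\mu_1(\varphi_i(y+\epsilon v))=\mu_1(\varphi_i(y))$ for every rounding. The identity violates this equation, again contradicting Lemma \ref{lem:round}.

{\sc Condition (C3).} Form a graph whose nodes are the pairs $(e,\sigma)$ of a trade and a sign. Suppose $e,e'$ are active on a cell $C$ of agent $i$, that $\lambda^i_{e'}=\rho\lambda^i_e$ on $C$ with $\rho\ne0$, and that $\lambda^i_e$ has strict sign $\sigma$ somewhere on $C$. Then draw an arc with label $\rho$ from $(e,\sigma)$ to $(e',\sigma')$, where $\sigma'$ is the sign of $\sigma\rho$. The reverse arc is also present, with label $1/\rho$. Condition (C3) says exactly that there are units with $\kappa_e^\sigma=|\rho|\kappa_{e'}^{\sigma'}$ on every arc. Such units exist if the product of the labels along every closed walk is one.

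Fix a rounding and an arc as above. For any $\nu$ of sign $\sigma$, some $y\in C$ has $\lambda^i_e(y)=\nu$. Since $\varphi_i(y)\in C$, Lemma \ref{lem:level} gives $g_{e'}(\rho\nu)=\rho\,g_e(\nu)$. Now take a closed walk at $(e,\sigma)$. The product $\gamma$ of its labels is positive, and
\[
g_e(\gamma\nu)=\gamma\,g_e(\nu)\qquad\text{for all }\nu\text{ of sign }\sigma.
\]
The function $g_e$ has finite range. If $\gamma\ne1$, iterating shows that $g_e(\nu)=0$ for all such $\nu$. Take a party $i$ and a point $y\in\N_i(e)$ whose margin has sign $\sigma$. Then $\lambda^i_e(\varphi_i(y))=0$ for every rounding while $\lambda^i_e(y)\ne0$, contradicting Lemma \ref{lem:round}. So $\gamma=1$.

\medskip\noindent
$(5)\Rightarrow(4)$. Let $C$ be a full-dimensional cell of agent $i$, and let $\mathcal E$ be the set of trades active on it. Cut $C$ into finitely many closed polyhedral cones, called {\sl pieces}. Each piece fixes a weak sign for every margin $\lambda^i_e$, $e\in\mathcal E$, and a linear order on $\mathcal E$ along which the scores weakly decrease. The scores are linear on each piece. The full-dimensional pieces of the full-dimensional cells cover $V_i$, because their union is closed and dense.

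{\sc Step 1.} We show that each piece $D$ is generated by finitely many vectors at which all scores $s^i_e$, $e\in\mathcal E$, lie in $\{0,1\}$. Let $L:=D\cap(-D)$. The margins vanish on $L$. The cone $D$ is generated by a basis of $L$, its negative, and finitely many vectors $y$ such that $\R_+y+L$ is a face of $D$. It suffices to show that the positive scores of such a $y$ are equal, for then we can rescale $y$.

Suppose instead that $\theta:=s^i_e(y)$ and $s^i_{e'}(y)$ are positive and different. Let $C':=C_i(y)\subseteq C$. All trades in $\mathcal E$ are active on $C'$. By (C3), those whose margins are nonzero and proportional on $\spn C'$ have the same score at $y$. So by (C2) there is $z\in\spn C'$ such that, for every $e''\in\mathcal E$,
\[
\lambda^i_{e''}(z)=\begin{cases}\lambda^i_{e''}(y)&\text{if }s^i_{e''}(y)=\theta,\\0&\text{otherwise.}\end{cases}
\]
By Lemma \ref{lem:cell}, $y\pm\epsilon z\in C'$ for small $\epsilon>0$. These moves multiply the scores equal to $\theta$ by $1\pm\epsilon$, and leave the other scores and all signs unchanged. Hence $y\pm\epsilon z\in D$ for small $\epsilon$. As $\R_+y+L$ is a face, $z\in\alpha y+L$ for some $\alpha\in\R$. The margin of $e$ gives $\alpha=1$ and that of $e'$ gives $\alpha=0$, a contradiction.

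{\sc Step 2.} We construct the charts. For a generator $v$ of a full-dimensional piece $D$, let $\mathcal E(v):=\{e\in\mathcal E:s^i_e(v)=1\}$. These sets are initial segments of the order defining $D$, so they are nested. By Carath\'eodory's theorem, $D$ is the union of the cones spanned by the bases $v_1,\ldots,v_{d_i}$ drawn from its generators. Order each such basis so that $\mathcal E(v_1)\subseteq\cdots\subseteq\mathcal E(v_{d_i})$, and define a chart by $p_l:=v_l-v_{l-1}$, where $v_0:=0$. With $b_{d_i+1}:=0$,
\[
\sum_lb_lp_l=\sum_l(b_l-b_{l+1})v_l.
\]
So the chart covers exactly the cone spanned by the basis. On this cone, the score of $e\in\mathcal E$ equals the bid $b_l$, where $l$ is the first index with $e\in\mathcal E(v_l)$. Such an index exists because $\lambda^i_e\ne0$. Thus every active score is a bid.

{\sc Step 3.} Fix one chart per agent and a ranking. Let $U$ be the nonempty open convex set of all $w$ whose bids are positive and strictly decreasing along the ranking. Suppose $F(w)$ contains an edge $e$ for some $w\in U$. Each $w_i$ is interior to the cell $C^i$ from which its chart was built. By Lemma \ref{lem:cell}, $C^i=C_i(w_i)\subseteq\N_i(e)$ for every $i$.

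If $e$ has a single party $i$, then $\N_i(e)$ is orthogonal to $e_i$, which is impossible as $C^i$ is full-dimensional. So by (C1), $e$ is a trade with parties $i,j$, and it is active on $C^i$ and $C^j$. Then $s^i_e(w_i)=s^j_e(w_j)$. By Step 2, a bid of $i$ equals a bid of $j$, contrary to $w\in U$.

Hence $F(w)$ is a single vertex for each $w\in U$. This vertex is locally constant, so it is constant on $U$. By continuity, it is optimal on the closure of $U$, as Definition \ref{def:ord} requires.
\end{proof}

\subsection{Proofs of Theorem \ref{theo:one} and Corollary \ref{cor:delta}}

\noindent{\sc Theorem \ref{theo:one}.}

\begin{proof}
A family of charts covering $\R$ contains a positive and a negative number. Keeping one of each preserves Definition \ref{def:ord}. The three statements are therefore equivalent by Theorem \ref{theo:main}.

Suppose (2) and free disposal hold. Let $P':=\{(\alpha_ix_i)_i:x\in P\}$ have support function $h'$, and put $\rho(S):=h'(\mathbf 1_S)$. The function $\rho$ is increasing. By (2), $h'$ is linear on each cone in $\R^n_+$ given by an ordering of coordinates. The vectors $\mathbf 1_{S\cup S'}$ and $\mathbf 1_{S\cap S'}$ lie in one such cone, so
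\[
\rho(S\cup S')+\rho(S\cap S')=h'(\mathbf 1_S+\mathbf 1_{S'})\le\rho(S)+\rho(S').
\]
By the greedy algorithm \citep{E70}, an optimum over a polymatroid can be chosen from the signs and the ordering of the weights, and the optimal value for $\mathbf 1_S$ is $\rho(S)$. Thus $P'$ and the polymatroid of $\rho$ have the same support function on $\R^n_+$. Both have free disposal, so they coincide. Conversely, if $P'$ is a polymatroid, the greedy algorithm gives (2).
\end{proof}

\noindent{\sc Corollary \ref{cor:delta}.}

\begin{proof}
Necessity is (C1). If $A$ is a delta-matroid, each edge direction has one or two nonzero entries, equal to $\pm1$. So $F(w)$ contains no edge when the numbers $|w_i|$ are positive and distinct. As in Step 3 above, $P$ is ordinal with charts $(1)$ and $(-1)$.

If also subsets of feasible sets are feasible, the preceding proof with $\alpha_i=1$ shows that $P$ is a polymatroid with integer $\rho(S)\le|S|$. So $\rho$ is the rank function of a matroid whose independent sets form $A$. Conversely, the polytope of a matroid is a polymatroid.
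\end{proof}

\subsection{Proof of Theorem \ref{theo:aux}}

\begin{proof}
Let $G=(G_1,\ldots,G_n)$ map $\widetilde P$ onto $P$, where $\widetilde P$ has a Border theorem. The preimage in $\widetilde P$ of an edge $e$ of $P$ is a face. Some edge $\tilde e$ of this face has as its image a nondegenerate segment in $e$. Every party to $e$ is a party to $\tilde e$. So $P$ inherits (C1) from $\widetilde P$. In a public decision all agents are parties to every edge, so both (1) and (2) require $n=2$. We assume this from now on.

{\sc Part (1).} For every $y$, the vector $(y,-y)$ is orthogonal to $P$. So $\N_i(F)=\R^d$ for all faces $F$, the only cell is $\R^d$, and all edges are active. If (C2) holds, $Z$ has exactly $d$ edge directions. Take them as coordinate axes. A vector with no zero coordinate is then orthogonal to no edge of $Z$, so the support function of $Z$ is linear on each orthant. Hence $Z$ is a box in these coordinates.

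Conversely, after an affine change of coordinates a parallelotope is $[0,1]^d$. Then $h(w)=\sum_l\max(w_{1l}+w_{2l},0)$, and an optimum is determined by the signs of the $w_{il}$ and the ranking of their absolute values. So $P$ is ordinal, with the signed permutations of the standard basis as charts.

{\sc Part (2).} Sufficiency follows from part (1), since a zonotope is an affine image of a cube. For necessity, we use the fact that a polytope whose two-dimensional faces are all centrally symmetric is a zonotope \citep[Section 7.3]{Z95}. Identify $P$ with $Z$, let $Y$ be a two-dimensional face, and let $\widetilde Y$ be its preimage in $\widetilde P$.

Minimize a generic linear function on each fiber of $G:\widetilde Y\to Y$. The minimizers are unique, and by linear programming duality they form a union of faces of $\widetilde Y$. So $Y$ is tiled by the images of two-dimensional faces $H$ on which $G$ is one-to-one \citep{BS92}. Fix such an $H$.

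Since $G_1(x_1)=G_2(x_2)$ on $\widetilde P$, both maps $x\mapsto x_1$ and $x\mapsto x_2$ are one-to-one on $H$. So all edges of $H$ are trades, and non-parallel edges have non-proportional vectors $e_1$. No nonzero vector $(v,0)$ is parallel to $H$, so $\N_1(H)$ has nonempty interior. It therefore contains a point outside all lower-dimensional cells. The cell of this point is full-dimensional, and all edges of $H$ are active on it. Their vectors $e_1$ lie in a plane. By (C2), $H$ has only two edge directions, so it is a parallelogram.

For a polygon and a unit vector $u$, consider the length of the side with outer normal $u$ minus that of the side with outer normal $-u$, a missing side having length zero. This quantity is additive over tilings and vanishes on parallelograms. It thus vanishes on $Y$ for every $u$, and $Y$ is centrally symmetric.
\end{proof}

\subsection{Proof of Proposition \ref{prop:assign}}

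\begin{proof}
Let $n\ge3$ and let $a,b$ be two objects. Set $w_{1a}=w_{3b}=1$ and $w_{2a}=w_{2b}=2$, and let all other weights be $-1$. Exactly two assignments are optimal: $a,b$ go either to agents $1,2$ or to agents $2,3$. So $F(w)$ is an edge with three parties, and Theorem \ref{theo:aux} applies.

The case $m=1$ is Border's theorem. For completeness, let $n=2$. For $y\in\R^m$, let $\mu(y)$ be the second largest entry of $(0,0,y_1,\ldots,y_m)$, and put $\delta_a(y):=\max(y_a-\mu(y),0)$. Both agents can get a best option, which may be no object, unless $\delta_a(w_1)$ and $\delta_a(w_2)$ are positive for the same $a$. In that case one of them takes her second best option. Hence
\[
h(w)=\mu(w_1)+\mu(w_2)+\sum_a\max\big(\delta_a(w_1),\delta_a(w_2)\big).
\]
Also $y\cdot z\le\mu(y)+\sum_a\delta_a(y)z_a$ whenever $z\ge0$ and $\sum_az_a\le1$. So every $I(\omega)$ follows from the constraints $Q_i(t_i)\ge0$ and $\sum_aQ_{ia}(t_i)\le1$, together with Border's inequalities for each object separately. These use only the weights $0$, the signed unit vectors and $(1,\ldots,1)$.
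\end{proof}

\subsection{Proofs of Theorem \ref{theo:sym} and Proposition \ref{prop:sym}}

\noindent{\sc Theorem \ref{theo:sym}.}

\begin{proof}
Suppose $P$ has a Border theorem, and let $\omega$ be $W$-valued. Let $\bar\omega$ be the symmetric system with common component $\frac1n\sum_i\omega_i$, which takes at most $\prod_i|W_i|$ values. For symmetric $Q$, the left sides of $I(\omega)$ and $I(\bar\omega)$ agree. The system $\bar\omega$ is the average of the systems obtained from $\omega$ by permuting agents, and these all have the same right side. By convexity of $h$, $I(\bar\omega)$ implies $I(\omega)$.

For the converse, repeat the proof of Lemma \ref{lem:round} with symmetric systems. In Step 1, intersect each cone with the subspace of symmetric $\eta$, and use a common map $\tau_i$. In Step 2, take $T_1=\cdots=T_n$ and apply Farkas' lemma in the space of symmetric $Q$. Every finite subset of $V$ lies in a product of this form, so the compactness argument is unchanged and the conclusion of Lemma \ref{lem:round} holds. The proof of $(2)\Rightarrow(5)$ in Theorem \ref{theo:main} used only this conclusion.
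\end{proof}

\noindent{\sc Proposition \ref{prop:sym}.}

\begin{proof}
Identify symmetric $Q$ and $\omega$ with vectors in $\R^k$. The implementable symmetric $Q$ form a polytope on which the left side of $I(\omega)$ has maximum $\E[\max(\sum_i\omega(t_i),0)]$. The left side of $I(\omega')$ is constant on the face where $I(\omega)$ binds if and only if
\begin{equation}
\label{eq:tie}
\sum_i\omega'(t_i)=0\qquad\text{whenever}\qquad\sum_i\omega(t_i)=0.
\end{equation}
For $\omega=0$ this forces $\omega'=0$, so the polytope is full-dimensional.

For $3\le r\le k$, let $\omega$ be a weakly increasing map from the types onto the $r$ integers from $-\lfloor(r-1)/2\rfloor$ to $\lfloor r/2\rfloor$, and let $\omega'$ satisfy (\ref{eq:tie}). Unanimous profiles show that $\omega'$ vanishes on types of weight $0$. Give such types to all but three voters. The weight triples $(1,-1,0)$ show that $\omega'$ has one value $\alpha$ on types of weight $1$, and the value $-\alpha$ on types of weight $-1$. The triples $(j+1,-j,-1)$ and $(j,-j,0)$ then give $\omega'=\alpha\omega$ by induction. So $I(\omega)$ defines a facet.

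These facets are distinct up to relabeling, and their number is $\sum_{r=3}^k\binom{k-1}{r-1}=2^{k-1}-k$. Finally, implementability after pooling any two types is described by finitely many inequalities whose weights take at most $k-1$ values. None of them defines the facet with $r=k$. So some $Q$ satisfies all of them and is not implementable.
\end{proof}

\end{document}
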